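\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Reducing Revenue to Welfare without Enumerating Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time, constant-factor reduction from multi-item revenue
maximization to welfare maximization for succinctly described priors. The
bidders are additive and the allocation is subject to an \emph{arbitrary}
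downward-closed constraint, which we access only through a welfare oracle. Our
algorithm computes an exactly Bayesian incentive compatible and ex-post
individually rational mechanism that earns a $(1/18-\eps)$ fraction of the
optimal revenue. It runs in time polynomial in the description of the prior,
whereas the reduction of Cai, Daskalakis and Weinberg needs time polynomial in
the number of types.

Items need not be independent. A bidder's value vector may be any sum, or any
monotone subadditive combination, of independent nonnegative factors, each of
which correlates the items arbitrarily. Simple mechanisms lose an unbounded
factor both on these priors and on these constraints. For the full class of
priors, we show that some constant loss is unavoidable. The proof combines a
decomposition that isolates a single factor of each type with a gradient
descent over virtual valuations that never lists the types.
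\end{abstract}

\section{Introduction}

For single-parameter bidders, Myerson~\cite{Mye81} reduces revenue maximization
to welfare maximization under every feasibility constraint. Cai, Daskalakis and
Weinberg~\cite{CDW12} extend the reduction to multi-item auctions, with running
time polynomial in the number of types of each bidder. This number is
exponential for the priors of greatest interest: $m$ independent items with two
values each already give $2^m$ types.

Cai, Oikonomou and Zhao~\cite{COZ22} identify the removal of this dependence as
a main challenge for the field. They compute a constant-factor approximation in
polynomial time for XOS bidders, under two assumptions. Items are independent,
and the only constraint linking the bidders is that each item is sold once.
They suggest other structured priors, such as topic models and graphical
models, as a next target.

Their algorithm searches over simple mechanisms, and this approach fails when
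either assumption is dropped. Under general downward-closed constraints,
sequential posted prices lose a factor $\Omega(\log n/\log\log n)$ with $n$
single-parameter bidders~\cite{BIK07,CHMS10}. With two correlated items, no
bounded menu size guarantees a constant fraction of the
revenue~\cite{BCKW15,HN19}. We show that efficient approximation remains
possible in both situations.

\begin{quote}
\textbf{Result I:} Consider additive bidders whose values are generated by
independent factors, and any downward-closed constraint with a
welfare-maximization oracle. In polynomial time, one can compute a Bayesian
incentive compatible (BIC) and ex-post individually rational (IR) mechanism
with revenue at least $(1/18-\eps)\opt$. Here $\opt$ is the optimal revenue of
a BIC and interim IR mechanism. See Theorem~\ref{thm:main}.
\end{quote}

\paragraph{General Constraints.}
Result~I applies to every downward-closed environment in which the VCG
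allocation can be computed. Examples include intersections of two matroids on
bidder--item pairs, matchings in general graphs, and conflicts described by a
perfect graph. Linear programming relaxations extend it to many NP-hard
constraints (Corollary~\ref{cor:relax}). To our knowledge, no polynomial-time
constant-factor reduction was known even for independent items.

\paragraph{Correlated Items.}
Our basic prior makes a bidder's value vector a sum of independent nonnegative
random vectors, each given by a table. A single table is the input model
of~\cite{CDW12}. One table per item is the item-independent model. In between
lie arbitrarily correlated blocks of items, common base values, and topic
models with independent nonnegative topic weights. Our running time depends on
the sum of the table sizes, while the number of types is their product. The
factors may also be dependent.

\begin{quote}
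\textbf{Result II:} If the factors follow a hidden Markov model or a mixture of
product distributions, and every hidden state has probability at least $w$, the
approximation ratio is $O(1+\log(1/w))$. See Corollary~\ref{cor:dep}.
\end{quote}

\paragraph{Scope.}
Our mechanisms are neither simple nor dominant-strategy truthful, and they need
utilities that are linear in polynomially many coordinates. They therefore do
not replace the XOS mechanisms of~\cite{COZ22}. For the full class of priors in
Theorem~\ref{thm:main}, no polynomial-query algorithm guarantees $0.9\cdot\opt$
(Theorem~\ref{thm:lower}). We do not settle whether a $(1-\eps)$ reduction
exists for sums of factors, or whether an arbitrary approximation algorithm can
replace the oracle.

\subsection{Our Approach and Techniques}

\paragraph{A Single Pivot.}
Let $G$ be any monotone function of a bidder's values. We cut her list of
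factors at one \emph{pivot}, chosen to balance $G$ on the two sides. For either
side to be large, two disjoint parts of the list must both be large, which
squares the tail probability. An entry fee therefore pays for everything except
the pivot. The pivot has polynomially many possible values and can be handled
by a linear program. The stopping-time argument is that of
Hoffmann-J{\o}rgensen~\cite{HJ74}, and the pivot plays the role of the favorite
item in~\cite{CDeW16,CZ17}. Those works use subadditivity of the bidder's
surplus. We need only monotonicity of $G$. This matters because a general
constraint makes items complementary in the bidder's contribution to welfare.

\paragraph{From One Bidder to Many.}
In~\cite{COZ22}, the virtual valuations that bound the revenue depend on the
allocation, which makes the optimization non-concave. We avoid this circularity
by a hybrid argument. Starting from arbitrary virtual valuations, we replace
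them one bidder at a time by valuations that certify an upper bound on revenue.
Each replacement is a single-bidder problem, and the resulting inequalities
telescope.

\paragraph{Gradient Descent over Virtual Valuations.}
The single-bidder mechanisms need not be jointly feasible. We correct this by
gradient descent in the space of functions from types to virtual values. Every
round stores polynomially many numerical samples of the competitors' virtual
values. A new type can then be processed by replaying the rounds for that type
alone. Iterative updates of virtual weights for explicit type spaces appear
in~\cite{BGM13}, and the potential function is the usual one~\cite{Zin03}.

\subsection{Related Work}

\paragraph{Reductions to Welfare.}
The reductions in~\cite{CDW12,CDW13,COVZ21} are nearly lossless, and the later
ones accept approximation algorithms. They are polynomial in the number of
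types. Item symmetry can remove this dependence~\cite{DW12,CDW12}. For succinct
priors, exact optimization is intractable with one additive
bidder~\cite{DDT14}. Making an arbitrary allocation algorithm BIC while
retaining its expected welfare can require exponentially many
queries~\cite{GLT19}.

\paragraph{Independent Items.}
Constant approximations are known for unit-demand bidders under intersections
of a constant number of matroids~\cite{CHMS10,KW12}. Under supply constraints
they are known for additive~\cite{Yao15}, XOS~\cite{CZ17,COZ22} and subadditive
bidders~\cite{CCW23}, the last through equilibria of simultaneous auctions.
Lower-bounding the objective of every dual solution, as our hybrid argument
does, was recently used for gains from trade in~\cite{BCWWX26}.

\paragraph{Other Structured Priors.}
Simple mechanisms for a single buyer have been analyzed for common base values
and linear correlations~\cite{CMS15,BDHS15} and for Markov random
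fields~\cite{CO21,LPS24}. The works~\cite{BCD20,CD22} use graphical and topic
structure to reduce sample and communication complexity.

\section{Preliminaries}

There are $n$ independent bidders and $m$ items. An allocation is a point
$x=(x_1,\dots,x_n)$ of a polytope $P\subseteq[0,1]^{n\times m}$. We assume that
$P$ is \emph{down-monotone}: if $x\in P$ and $0\le x'\le x$, then $x'\in P$.
Vector inequalities are coordinatewise. For indivisible items, $P$ is the
convex hull of a downward-closed family of sets of bidder--item pairs, and its
points are implemented by lotteries.

\paragraph{Valuation Functions.}
Bidder $i$'s type $t_i=(t_{i1},\dots,t_{i\ell})$ consists of $\ell$
\emph{factors}. Factor $k$ has finite support $\cT_{ik}$, and
$T=\sum_{i,k}|\cT_{ik}|$. There are at most $2^T$ type profiles. Each set
$B\subseteq[\ell]$ contributes a vector $z_i(t_i,B)\in\R_+^m$ that depends only
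on the factors in $B$. We require $z_i(t_i,\emptyset)=0$ and
\[
z_i(t_i,B)\le z_i(t_i,B\cup B')\le z_i(t_i,B)+z_i(t_i,B')
\qquad\text{for all }B,B'.
\]
The bidder's value vector is $z_i(t_i)=z_i(t_i,[\ell])$, and her utility is
$z_i(t_i)\cdot x_i$ minus her payment. Sums, capped sums and coordinatewise
maxima of nonnegative vectors all have this form.

\begin{definition}\label{def:dep}
For $\Lambda\ge0$, a bidder's factors are \emph{$\Lambda$-dependent} if
$\Pr[E\cap E']\le e^{\Lambda}\Pr[E]\Pr[E']$ for every $k$, every event $E$
determined by factors $1,\dots,k$, and every event $E'$ determined by the
remaining factors. Independent factors have $\Lambda=0$.
\end{definition}

\paragraph{Mechanisms.}
A \emph{rule} for bidder $i$ assigns an allocation $x_i(t_i)\in[0,1]^m$ and a
payment $p_i(t_i)$ to each type. A mechanism is BIC and interim IR if its
interim rules satisfy
\begin{equation}\label{eq:ic}
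z_i(t_i)\cdot x_i(t_i)-p_i(t_i)\ge
\max\{0,\ z_i(t_i)\cdot x_i(t_i')-p_i(t_i')\}
\qquad\text{for all }t_i,t_i'.
\end{equation}
It is ex-post IR if a truthful bidder's realized utility is never negative. A
rule is \emph{admissible} if it satisfies \eqref{eq:ic} and $p_i\ge0$. Convex
combinations of admissible rules are admissible. So are the interim rules of an
optimal mechanism: a negative payment would give every type positive utility,
and all of that bidder's payments could then be raised.

\paragraph{Access to the Instance.}
Write $W(w)=\max_{x\in P}\sum_iw_i\cdot x_i$. The \emph{welfare oracle} $\cA$
deterministically returns a vertex $\cA(w)$ attaining this maximum. We can
evaluate $z_i(t_i,B)$ and the probability of any partial assignment to a
bidder's factors. In particular, we can sample a type conditioned on one
factor. We are given a rational $\Lambda$ that is valid for all bidders. The
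number $b$ bounds the bit complexity of all these quantities and of the
vertices of $P$.

\begin{fact}[{\cite[Chapter~6]{GLS}}]\label{fact:gls}
For rational polyhedra with a known bound on their facet or vertex complexity,
linear optimization and separation are polynomial-time equivalent. Given either
oracle for a polytope, any rational point in it can be written as a convex
combination of vertices in polynomial time.
\end{fact}

\section{Reduction via Implicit Virtual Valuations}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose every bidder's factors are $\Lambda$-dependent, and let
$\alpha=18+8\Lambda$. For any $\eps,\delta\in(0,1)$, there is an algorithm
that, with probability at least $1-\delta$, outputs an exactly BIC and ex-post
IR mechanism with nonnegative payments and revenue at least
$(1/\alpha-\eps)\opt$. The algorithm and each execution of the mechanism take
expected time $\poly(n,m,T,b,1/\eps,\log(1/\delta))$, counting an oracle call as
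one step.
\end{theorem}

\paragraph{Normalization.}
Rescale each coordinate of $P$, and inversely the corresponding values, so that
$\max_{x\in P}x_{ij}=1$. A coordinate that vanishes on $P$ is replaced by an
unconstrained dummy coordinate of value zero. Every unit vector $e_{ij}$ now
lies in $P$. Discard bidders whose values are always zero, and rescale money so
that
\begin{equation}\label{eq:norm}
\sum_{i,k}\E\,\|z_i(t_i,\{k\})\|_1=1 .
\end{equation}
Then $\sum_i\E\|z_i\|_1\le1$, so $\opt\le1$. The left side of \eqref{eq:norm}
is a sum of $mT$ terms, each the probability of a factor value times its
contribution to one item. Offering that item at that contribution earns at
least this term. Hence $\opt\ge1/(mT)$, and a small additive error suffices.

We call a computation \emph{efficient} if it is polynomial in $n,m,T,b$,
$\log(1/\delta)$ and the inverses of its accuracy parameters. The construction
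has polynomially many sampling steps. Each uses Hoeffding's inequality and a
union bound over at most $2^{\poly}$ quantities. Polynomially many samples
therefore make all the steps succeed with probability $1-\delta$, and the
lemmas below are stated on this event.

\subsection{Tour of the Reduction}

\paragraph{Step 1: One Bidder with a Production Cost.}
A \emph{cost polytope} is a polytope $Q\subseteq[0,1]^m\times\R_+$ that contains
$(0,0)$. A point $(x,c)\in Q$ means that $x$ can be supplied at cost $c$. Define
\[
G(w)=\max_{(x,c)\in Q}\,(w\cdot x-c).
\]
This function is monotone and $1$-Lipschitz in the $\ell_1$ norm, and
$0\le G(w)\le\|w^+\|_1$. The first lemma constructs a rule together with a
virtual valuation that bounds the revenue of all rules.

\begin{lemma}\label{lem:single}
Fix a bidder, an accuracy $\xi>0$, and a cost polytope $Q$ of polynomial vertex
complexity with a linear optimization oracle. We can efficiently construct an
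admissible rule $(x,p)$, a function $c$ with $(x(t),c(t))\in Q$, and a function
$\Psi(t)=2z(t)-\bar z(t)$, such that:
\begin{enumerate}
\item[(a)] $\E[p']\le\E[\Psi\cdot x']+2\xi$ for every admissible rule $(x',p')$;
\item[(b)] $\E[p-c]\ge\E[G(\Psi/\alpha)]-\xi$.
\end{enumerate}
Here $\bar z(t)$ is a convex combination of single-factor vectors
$z(t',\{k\})$. All these functions can be evaluated efficiently on any type.
\end{lemma}

\paragraph{Step 2: Replacing Virtual Valuations One at a Time.}
We take a bidder's production cost to be the virtual welfare that her
allocation displaces. Applying Lemma~\ref{lem:single} to each bidder in turn
gives the following.

\begin{lemma}\label{lem:hybrid}
Let $0<\xi\le1/2$, and let $\rho\le\xi/m$ be the reciprocal of an integer.
Suppose each $\Phi_i$ maps types to vectors in $\rho\mathbb Z^m$ of $\ell_1$
norm at most $M$. We can construct admissible rules $(x_i,p_i)$ such that
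\begin{equation}\label{eq:hybrid}
\sum_i\E[p_i-\Phi_i\cdot x_i]+\E\,W(\Phi(t))\ge\opt/\alpha-4n\xi ,
\end{equation}
where $\Phi(t)=(\Phi_i(t_i))_i$. Giving $x_i(t_i)$ to bidder $i$ and nothing to
the others is always feasible. The construction, which uses $\Phi$ as an oracle,
and the evaluation of the rules are efficient, with polynomial dependence on
$M$ and $1/\rho$. Evaluating the rules requires no further access to $\Phi$.
\end{lemma}

\paragraph{Step 3: Making the Rules Jointly Feasible.}
The left side of \eqref{eq:hybrid} is the Lagrangian of the requirement that
$x_i$ be the interim allocation of a feasible allocation rule. Gradient descent
on $\Phi$ enforces this requirement approximately.

\begin{lemma}\label{lem:descent}
Let $\eps,\beta\le1/2$ be reciprocals of integers. We can efficiently construct
admissible rules $(\bar x_i,\bar p_i)$ and an allocation rule $\cB$, with
interim allocations $y_i$, such that
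\[
\sum_i\E[\bar p_i]\ge\opt/\alpha-\eps
\qquad\text{and}\qquad
\|\bar x_i(t_i)-y_i(t_i)\|_\infty\le3\beta\quad\text{for all }i,t_i .
\]
The rules can be evaluated efficiently. On each profile, $\cB$ chooses
uniformly from an efficiently computable list of points of $P$.
\end{lemma}

\paragraph{Step 4: Removing the Error.}
We cannot compute $y_i$ efficiently, but we can sample a correction whose mean
is exactly right. This use of sampling follows the Bernoulli-factory approach
of~\cite{DHKN17}.

\begin{lemma}\label{lem:coin}
In the setting of Lemma~\ref{lem:descent}, let $1\le L\le1/(12\beta)$ be an
integer. Given $i,j,t_i$, we can flip a coin of bias exactly
\[
\theta_{ij}(t_i)=\tfrac12+L\big(\bar x_{ij}(t_i)-y_{ij}(t_i)\big)
\in[\tfrac14,\tfrac34]
\]
in expected polynomial time.
\end{lemma}

Lemma~\ref{lem:single} is proved in Appendix~\ref{app:single}, and the other
three lemmas in Appendix~\ref{app:multi}.

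\subsection{The Mechanism and the Proof of Theorem~\ref{thm:main}}

We may assume that $1/\eps\ge2$ is an integer. Apply Lemma~\ref{lem:descent}
with $\beta=\eps/(12nm)$, and set $L=(1-\eps)nm/\eps$. On reports $t$, the
mechanism allocates as follows.
\begin{enumerate}
\item With probability $1-\eps$, it runs $\cB$.
\item Otherwise it picks a pair $(i,j)$ uniformly. It allocates $e_{ij}$ with
probability $\theta_{ij}(t_i)$, using Lemma~\ref{lem:coin}, and allocates
nothing with the remaining probability.
\end{enumerate}
The interim allocation is exactly
\[
X_{ij}(t_i)=(1-\eps)y_{ij}(t_i)+\frac{\eps}{nm}\,\theta_{ij}(t_i)
=(1-\eps)\bar x_{ij}(t_i)+\frac{\eps}{2nm}.
\]
The last term does not depend on the report. Hence $(X_i,(1-\eps)\bar p_i)$ is
admissible, and it can be evaluated efficiently.

For payments we use the standard proportional rule (see~\cite{DW12}). Bidder
$i$ pays the fraction
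\[
\frac{(1-\eps)\bar p_i(t_i)}{z_i(t_i)\cdot X_i(t_i)}\in[0,1]
\]
of her reported value for the realized allocation, where $0/0=0$. Her interim
payment is then $(1-\eps)\bar p_i(t_i)$, so the mechanism is BIC and ex-post
IR. This remains true when a point of $P$ is replaced by a lottery with that
mean, which Fact~\ref{fact:gls} provides.

The revenue is at least $(1-\eps)(\opt/\alpha-\eps)\ge\opt/\alpha-2\eps$.
Replacing $\eps$ by $\eps/(2mT)$ and using $\opt\ge1/(mT)$ proves the theorem.
\qed

\section{Hard Constraints and Dependent Factors}

When exact welfare maximization is hard, a relaxation can take its place. Lavi
and Swamy~\cite{LS11} construct the rounding required below for packing linear
programs, from any algorithm that verifies an integrality gap of $g$.

\begin{corollary}\label{cor:relax}
Let $\cF$ be a downward-closed family of sets of bidder--item pairs. Let
$P'\subseteq[0,1]^{n\times m}$ be a down-monotone polytope that contains their
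indicator vectors and has a welfare oracle. Suppose that for every $x\in P'$ we
can efficiently sample a member of $\cF$ with marginals exactly $x/g$. Then
Theorem~\ref{thm:main} holds for $\cF$ with revenue at least
$(1/\alpha-\eps)\opt/g$.
\end{corollary}
\begin{proof}
Apply the theorem to $P'/g$ and round its allocations. Dividing the allocations
and payments of an optimal mechanism for $\cF$ by $g$ shows that the optimal
revenue for $P'/g$ is at least $\opt/g$.
\end{proof}

As an example, consider the constrained-additive bidders of~\cite{COZ22}.
Bidder $i$ has a downward-closed family $\cF_i$, over which demand queries
permit linear optimization. Let $P'$ consist of the $x$ with
$x_i\in\mathrm{conv}(\cF_i)$ and $\sum_ix_{ij}\le1$. Fact~\ref{fact:gls} gives
a welfare oracle for $P'$.

To round, draw independent sets $S_i\in\cF_i$ with marginals $x_i$, and visit
the bidders in order, as in~\cite{Ala14}. Give each available item $j\in S_i$
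to bidder $i$ with probability $1/(2-\sum_{i'<i}x_{i'j})$. By induction, the
marginals are exactly $x/2$. This gives a $(36+\eps)$-approximation in that
setting for every prior with independent factors.

\begin{corollary}\label{cor:dep}
Suppose each bidder's factors are the outputs of an explicitly given hidden
Markov model. If every hidden state that can occur at a position has marginal
probability at least $w$ there, then an $O(1+\log(1/w))$-approximate mechanism
can be computed in polynomial time. This includes mixtures of product
distributions with all weights at least $w$.
\end{corollary}
\begin{proof}
Probabilities of partial assignments are computed by dynamic programming. The
events $E,E'$ of Definition~\ref{def:dep} are independent given the hidden
state $h$ at position $k$, and $\Pr[E'\mid h]\le\Pr[E']/w$. Thus
$\Pr[E\cap E']\le\Pr[E]\Pr[E']/w$, and any $\Lambda\ge\ln(1/w)$ is valid.
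\end{proof}

\appendix

\section{The Single-Bidder Problem: Proof of Lemma~\ref{lem:single}}
\label{app:single}

We drop the bidder's index. An \emph{atom} is a pair $a=(k,\tau)$ with
$\tau\in\cT_k$. Let $f_a=\Pr[t_k=\tau]$, and let $z_a$ be the vector
$z(t,\{k\})$ when $t_k=\tau$. There are at most $T$ atoms, and by
\eqref{eq:norm},
\begin{equation}\label{eq:atoms}
S:=\sum_af_a\|z_a\|_1\in(0,1].
\end{equation}
Write $\pi(s)=\Pr[G(z(t))\ge s]$ and $F=\sup_{s>0}s\,\pi(s)$.

\subsection{Choosing the Pivot}

\begin{lemma}\label{lem:pivot}
There are an efficiently computable index $k(t)$ and a function $Y(t)\ge0$ with
$\E Y\le(2+\Lambda)F$ and the following property. Let $a(t)=(k(t),t_{k(t)})$
and $r(t)=z(t)-z_{a(t)}$. Then $r(t)\ge0$ and
\begin{equation}\label{eq:rest}
r(t)\cdot x\le2c+2Y(t)\qquad\text{for all }(x,c)\in Q.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le k\le\ell$, set
\[
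L_k=G\big(z(t,\{1,\dots,k\})\big),\qquad
R_k=G\big(z(t,\{k+1,\dots,\ell\})\big).
\]
The sequence $L_k$ is nondecreasing from $0$ to $G(z(t))$, and $R_k$ is
nonincreasing from $G(z(t))$ to $0$. Let $Y=\max_k\min\{L_k,R_k\}$, and let
$k(t)$ be the smallest $k\ge1$ with $L_k\ge R_k$.

For $k=k(t)$ we have $R_k\le Y$. We also have $L_{k-1}\le Y$, since either
$k=1$ or $L_{k-1}<R_{k-1}$. Monotonicity and subadditivity of $z$ give
\[
0\le r(t)\le z(t,\{1,\dots,k-1\})+z(t,\{k+1,\dots,\ell\}).
\]
Hence $r(t)\cdot x\le(c+L_{k-1})+(c+R_k)$, which proves \eqref{eq:rest}.

Fix $s>0$, and let $E_k$ be the event that $k$ is the first index with
$L_k\ge s$. These events are disjoint and have total probability $\pi(s)$. If
$Y\ge s$, then for some $k$ both $E_k$ and $R_k\ge s$ hold. The first event
depends on factors $1,\dots,k$. The second depends on the remaining factors and
has probability at most $\pi(s)$. Therefore $\Pr[Y\ge s]\le e^\Lambda\pi(s)^2$.
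Since also $Y\le G(z(t))$ and $\pi(s)\le F/s$,
\[
\E Y\le\int_0^\infty\min\Big\{1,\frac Fs,\frac{e^\Lambda F^2}{s^2}\Big\}\,ds
=(2+\Lambda)F .\qedhere
\]
\end{proof}

\subsection{The Entry Fee}

The first rule charges a fee $s$ and then sells at cost. A type with
$G(z(t))\ge s$ receives a maximizer $(x,c)$ in the definition of $G(z(t))$ and
pays $c+s$. Other types receive $(0,0)$ and pay nothing. This rule is
admissible, and its expected profit (payment minus cost) is $\Pi_1=s\,\pi(s)$.

The best fee may be accepted only rarely, so we find it by importance sampling.
Let $\sigma(t)=\sum_k\|z(t,\{k\})\|_1$, and note that $\sigma(t)\ge G(z(t))$.
Draw an atom with probability $f_a\|z_a\|_1/S$, and then draw $t$ conditioned
on that atom. The resulting type has probability $\sigma(t)\Pr[t]/S$. Under
this law, the variable
\[
S\,s\,\mathbf 1[G(z(t))\ge s]/\sigma(t)
\]
lies in $[0,1]$ and has mean $s\,\pi(s)$.

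Polynomially many samples estimate this mean within $\xi/2$, simultaneously for
the at most $2^T$ values taken by $G(z(t))$. One of these values attains $F$.
The estimate, as a function of $s$, is maximized at a sampled value. Choosing
that value gives $\Pi_1\ge F-\xi$, so
\begin{equation}\label{eq:fee}
\E Y\le(2+\Lambda)(\Pi_1+\xi).
\end{equation}

\subsection{A Linear Program for the Pivot}

Let $\mu_a=\Pr[a(t)=a]$. For each atom $a=(k,\tau)$, estimate
$\Pr[k(t)=k\mid t_k=\tau]$ within $\xi/2$, add $\xi/2$, and multiply by $f_a$.
This gives numbers $\nu_a>0$ with
\begin{equation}\label{eq:nu}
\mu_a\le\nu_a\le\mu_a+\xi f_a .
\end{equation}
Let $\mathcal K$ be the set of row-stochastic matrices $\kappa$, indexed by
atoms, that satisfy $\sum_a\nu_a\kappa_{aa'}\le2\nu_{a'}$ for every $a'$. It
contains the identity. Put $\psi_a=2z_a-\sum_{a'}\kappa_{aa'}z_{a'}$, and
define
\begin{equation}\label{eq:dual}
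Z=\min_{\kappa\in\mathcal K}\ \sum_a\nu_a\max_{(x,c)\in Q}(\psi_a\cdot x-3c).
\end{equation}
Exchange the minimum and the maxima by the minimax theorem. For fixed points
$(x_a,c_a)$, the problem in $\kappa$ is a transportation problem. Dualizing it
gives
\begin{equation}\label{eq:primal}
\begin{aligned}
Z=\max\quad&\sum_a\nu_a\,(2z_a\cdot x_a-3c_a-q_a-2u_a)\\
\text{s.t.}\quad&q_a+u_{a'}\ge z_{a'}\cdot x_a&&\text{for all }a,a',\\
&(x_a,c_a)\in Q,\quad u_a\ge0&&\text{for all }a.
\end{aligned}
\end{equation}
Both programs can be solved in polynomial time by Fact~\ref{fact:gls}. For
\eqref{eq:primal}, we need separation over $Q$. For \eqref{eq:dual}, we
introduce a variable bounding each inner maximum, and separation is
optimization over $Q$.

Fix optimal solutions of both. Some $u_{a'}$ is zero, since otherwise lowering
all $u$'s and raising all $q$'s by the same small amount would increase the
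objective. It follows that every $q_a$ is nonnegative.

The second rule is a menu. For each atom $a$, it offers $(x_a,c_a)$ at price
$(q_a+3c_a)/2$. It also has a null option with $x=0$ and $c=q=0$. Every type
takes a best option, with a fixed tie-breaking order, so the rule is
admissible. Discounting a menu to make it robust to changes in the values is a
standard device; see~\cite{RW15}.

Suppose type $t$ has pivot $a$, chooses option $o$, and obtains utility $U$.
She could have chosen option $a$, and $z(t)\ge z_a$, so
\[
U\ge z_a\cdot x_a-(q_a+3c_a)/2 .
\]
We have $z_a\cdot x_o\le q_o+u_a$, also when $o$ is null. Together with
\eqref{eq:rest}, this gives
\[
U=z_a\cdot x_o+r(t)\cdot x_o-\frac{q_o+3c_o}{2}
\le\frac{q_o+c_o}{2}+u_a+2Y(t).
\]
The profit on option $o$ is exactly $(q_o+c_o)/2$. It is therefore at least
$\eta_a-2Y(t)$, where
\[
\eta_a=z_a\cdot x_a-(q_a+3c_a)/2-u_a .
\]
By \eqref{eq:primal}, $\sum_a\nu_a\eta_a=Z/2$. The constraint
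$q_a+u_a\ge z_a\cdot x_a$ implies $\eta_a\le\|z_a\|_1/2$. Then \eqref{eq:atoms}
and \eqref{eq:nu} give $\sum_a\mu_a\eta_a\ge(Z-\xi)/2$. The expected profit
$\Pi_2$ of the menu thus satisfies
\begin{equation}\label{eq:menu}
Z\le2\Pi_2+4\,\E Y+\xi .
\end{equation}

\subsection{The Virtual Valuation}

Define
\[
\bar z(t)=\sum_{a'}\kappa_{a(t)a'}z_{a'},\qquad
\Psi(t)=2z(t)-\bar z(t)=\psi_{a(t)}+2r(t).
\]
Let $(x,c,p)$ be the convex combination that puts weight $2/\alpha$ on the menu
and weight $1-2/\alpha$ on the entry-fee rule. Since $Q$ is convex,
$(x(t),c(t))\in Q$.

\paragraph{Proof of (a).}
Let $(x',p')$ be admissible. For $w\ge0$, set
$u(w)=\max\{0,\max_t(w\cdot x'(t)-p'(t))\}$. This function is monotone, and
$0\le u(w)\le\|w\|_1$. By \eqref{eq:ic}, $u(z(t))=z(t)\cdot x'(t)-p'(t)$. Using
\eqref{eq:atoms}, \eqref{eq:nu} and the definition of $\mathcal K$,
\begin{align*}
\E[\bar z\cdot x'-p']
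&\le\sum_{a,a'}\mu_a\kappa_{aa'}u(z_{a'})
\le2\sum_{a'}\nu_{a'}u(z_{a'})\\
&\le2\,\E[u(z_{a(t)})]+2\xi
\le2\,\E[z\cdot x'-p']+2\xi .
\end{align*}
Rearranging gives $\E[p']\le\E[\Psi\cdot x']+2\xi$.

\paragraph{Proof of (b).}
For any $(x',c')\in Q$, since $\alpha\ge7$ and $c'\ge0$,
\[
\Psi(t)\cdot x'-\alpha c'\le
(\psi_{a(t)}\cdot x'-3c')+2\,(r(t)\cdot x'-2c').
\]
The last term is at most $4Y(t)$ by \eqref{eq:rest}. The inner maxima in
\eqref{eq:dual} are nonnegative, and $\mu\le\nu$. Maximizing over $(x',c')$,
taking expectations, and applying \eqref{eq:menu} and \eqref{eq:fee}, we get
\begin{align*}
\alpha\,\E[G(\Psi/\alpha)]
&\le Z+4\,\E Y\le2\Pi_2+8\,\E Y+\xi\\
&\le2\Pi_2+(\alpha-2)(\Pi_1+\xi)+\xi
\le\alpha\,(\E[p-c]+\xi).
\end{align*}
Here we used $\alpha-2=8(2+\Lambda)$. \qed

\section{Missing Details from Section~\ref{sec:main}}\label{app:multi}

\subsection{Proof of Lemma~\ref{lem:hybrid}}

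We construct functions $\widetilde\Psi_1,\dots,\widetilde\Psi_n$ in order. For
$0\le i\le n$, let
\[
V_i=\E\,W\big(\widetilde\Psi_1(t_1),\dots,\widetilde\Psi_i(t_i),
\Phi_{i+1}(t_{i+1}),\dots,\Phi_n(t_n)\big).
\]
At step $i$, let $\omega$ be the random profile of the other bidders' weights:
$\widetilde\Psi_{i'}(t_{i'})$ for $i'<i$, and $\Phi_{i'}(t_{i'})$ for $i'>i$.
We write $W(w,\omega)$ when bidder $i$ has weight vector $w$. Define
\[
G_i^\circ(w)=\E_\omega[W(w,\omega)-W(0,\omega)].
\]
Since bidders are independent,
$V_i-V_{i-1}=\E\,G_i^\circ(\widetilde\Psi_i)-\E\,G_i^\circ(\Phi_i)$.

\paragraph{The Cost Polytope.}
Draw and store samples $\omega^1,\dots,\omega^N$, and set
\[
Q_i=\Big\{\frac1N\sum_{s=1}^N
\big(x_i^s,\ W(0,\omega^s)-\omega^s\cdot x_{-i}^s\big)
\ :\ x^1,\dots,x^N\in P\Big\}.
\]
The costs are nonnegative, and $(0,0)\in Q_i$ because $P$ is down-monotone. The
allocation part of each point of $Q_i$ is feasible for bidder $i$ alone. The
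polytope has polynomial vertex complexity, and optimizing over it takes $N$
calls to $\cA$. Its function $G_i$ is the empirical average of
$W(w,\omega^s)-W(0,\omega^s)$.

Apply Lemma~\ref{lem:single} to $Q_i$, obtaining $x_i,p_i,c_i,\Psi_i$. Let
$\widetilde\Psi_i$ be $\Psi_i/\alpha$ with each coordinate rounded up to a
multiple of $\rho$. All these functions are evaluated from the stored samples
and polynomially many other stored numbers. All stored weights lie in
$\rho\mathbb Z^m$ and have coordinates bounded by one number of size $2^{\poly}$
that is known in advance. Bit complexity therefore does not grow from one
bidder to the next.

\paragraph{Sampling Error.}
Every term $W(w,\omega)-W(0,\omega)$ lies in $[0,\|w^+\|_1]$. For polynomial
$N$, we therefore have
\[
|G_i(w)-G_i^\circ(w)|\le\frac{\xi}{1+M}\,\|w^+\|_1
\]
simultaneously for all $w$ in this bounded grid. The bound covers
$\widetilde\Psi_i(t_i)$ even though that function depends on the samples.
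Moreover $\|\Phi_i\|_1\le M$, and $\Psi_i\le2z_i$ implies
$\E\|\widetilde\Psi_i^+\|_1\le2/\alpha+\xi\le1$.

\paragraph{Telescoping.}
Since $(x_i,c_i)\in Q_i$, we have $\Phi_i\cdot x_i-c_i\le G_i(\Phi_i)$ for
every type. Lemma~\ref{lem:single}(b), the Lipschitz property of $G_i$, and the
sampling bound now give
\begin{align*}
\E[p_i-\Phi_i\cdot x_i]
&\ge\E[p_i-c_i]-\E\,G_i(\Phi_i)\\
&\ge\E\,G_i(\widetilde\Psi_i)-\E\,G_i(\Phi_i)-2\xi
\ \ge\ V_i-V_{i-1}-3\xi .
\end{align*}
Let $(x_i^*,p_i^*)$ be the interim rules of an optimal mechanism. Its
allocation is feasible on every profile, and $\widetilde\Psi_i\ge\Psi_i/\alpha$.
By Lemma~\ref{lem:single}(a),
\[
V_n\ge\sum_i\E[\widetilde\Psi_i\cdot x_i^*]\ge(\opt-2n\xi)/\alpha .
\]
Summing over $i$ and using $V_0=\E\,W(\Phi(t))$ proves \eqref{eq:hybrid}. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

Set
\[
\xi=\frac{\eps}{4n+2},\qquad\gamma=\frac{\xi}{nm},\qquad
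K=\frac{4}{\gamma\beta^3},\qquad\rho=\frac{\gamma}{2K},\qquad M=m\gamma K .
\]
Start with $\Phi^1=0$. In each round $h=1,\dots,K$, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:hybrid} to $\Phi^h$, obtaining rules $(x_i^h,p_i^h)$.
\item Let $y_i^h$ be the interim allocation of the rule
$t\mapsto\cA(\Phi^h(t))$. For each $i$, store samples of the numerical vector
$\Phi_{-i}^h(t_{-i})$. Define $\hat y_i^h(t_i)$ as bidder $i$'s average
allocation when $\cA$ is run on $\Phi_i^h(t_i)$ against these samples. Take
enough samples that $\|\hat y_i^h-y_i^h\|_\infty\le1/(2K)$ on every type.
\item Let $d_i^h$ be $x_i^h-\hat y_i^h$, rounded toward zero to a multiple of
$1/(2K)$. Define $\Phi_i^{h+1}=\Phi_i^h+\gamma d_i^h$.
\end{enumerate}
On every type,
\begin{equation}\label{eq:d}
\|d_i^h\|_\infty\le1,\qquad
\|d_i^h-(x_i^h-y_i^h)\|_\infty\le1/K,\qquad
\|\Phi_i^h\|_\infty\le\gamma K .
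\end{equation}
Also $\Phi_i^h$ takes values in $\rho\mathbb Z^m$, so Lemma~\ref{lem:hybrid}
applies with the same parameters in every round.

\paragraph{Running Time.}
To evaluate $\Phi_i^h(t_i)$, compute $d_i^1(t_i),\dots,d_i^{h-1}(t_i)$ in
order. Each needs only stored data and the preceding values at the same type
$t_i$. No other type is evaluated, so the total time is polynomial.

\paragraph{The Potential.}
For profiles of functions, write
$\langle\phi,\phi'\rangle=\sum_i\E[\phi_i\cdot\phi_i']$, with associated norm
$\|\cdot\|$. We have $\langle\Phi^h,y^h\rangle=\E\,W(\Phi^h(t))$. By
\eqref{eq:d} and \eqref{eq:hybrid},
\[
\langle\Phi^h,d^h\rangle
\le\langle\Phi^h,x^h-y^h\rangle+nm\gamma
\le\sum_i\E[p_i^h]-\opt/\alpha+(4n+1)\xi .
\]
Furthermore,
$\|\Phi^{h+1}\|^2\le\|\Phi^h\|^2+2\gamma\langle\Phi^h,d^h\rangle+\gamma^2nm$.
Let $\bar x,\bar p,\bar y,\bar d$ denote averages over the $K$ rounds, so that
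$\Phi^{K+1}=\gamma K\bar d$. Summing over $h$ and dividing by $2\gamma K$ gives
\[
\frac{\gamma K}{2}\,\|\bar d\|^2\le\sum_i\E[\bar p_i]-\opt/\alpha+\eps .
\]
The left side is nonnegative, which proves the revenue bound. The rules
$(\bar x_i,\bar p_i)$ are admissible, so
$\sum_i\E[\bar p_i]\le\sum_i\E\|z_i\|_1\le1$. Hence
$\|\bar d\|^2\le4/(\gamma K)=\beta^3$.

\paragraph{The Allocation Rule.}
Call $t_i$ \emph{bad} if $\|\bar d_i(t_i)\|_\infty>\beta$. This can be tested
efficiently, and Markov's inequality gives
$\sum_i\Pr[t_i\text{ is bad}]\le\beta$.

If no report is bad, $\cB$ picks $h$ uniformly and outputs $\cA(\Phi^h(t))$.
Otherwise it gives $\bar x_i(t_i)$ to the first bidder $i$ with a bad report,
and nothing to the others. This is feasible by Lemma~\ref{lem:hybrid} and
convexity.

A bad type receives $\bar x_i(t_i)$ unless another report is bad, so its
interim error is at most $\beta$. For any other type,
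$\|y_i-\bar y_i\|_\infty\le\beta$, and
$\|\bar x_i-\bar y_i\|_\infty\le\beta+1/K\le2\beta$ by \eqref{eq:d}. \qed

\subsection{Proof of Lemma~\ref{lem:coin}}

Write $y=y_{ij}(t_i)$ and $\theta=\theta_{ij}(t_i)$. To flip a coin of bias
$y$, sample $t_{-i}$, run $\cB$, and use coordinate $(i,j)$ of its output as a
probability. Let $\hat y$ be the mean of $N$ such independent coins. Let
$\hat\theta$ be $\frac12+L(\bar x_{ij}(t_i)-\hat y)$, truncated to $[0,1]$, and
put $\theta'=\E\hat\theta$.

Truncation occurs only if $|\hat y-y|>1/(4L)$, and it changes the value by at
most $L$. By Hoeffding's inequality,
\[
|\theta'-\theta|\le2L\exp\big(-N/(8L^2)\big).
\]
We can compute $y$ exactly by enumerating the type profiles, and then compute
$\theta'$ as a binomial sum. Including the arithmetic, this takes time
$2^{CT}$ times a polynomial, for a constant integer $C$. Put $\zeta=2^{-CT}$,
and choose $N=O(L^2(T+\log L))$ so that $|\theta'-\theta|\le\zeta/4$.

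With probability $1-\zeta$, draw $\hat\theta$ and flip a coin of that bias.
With probability $\zeta$, carry out the exact computation and flip a coin of
bias
\[
\theta+(1-\zeta)(\theta-\theta')/\zeta\in[0,1].
\]
The overall bias is $(1-\zeta)\theta'+\zeta\theta+(1-\zeta)(\theta-\theta')
=\theta$, and the expected time is polynomial. \qed

\section{A Constant Loss Is Necessary}

The construction uses nearly disjoint random sets, as does the sample
complexity lower bound of Dughmi, Han and Nisan~\cite{DHN14}. It is subadditive
in the factors but is not a sum of factors.

\begin{theorem}\label{thm:lower}
Consider algorithms whose construction phase and mechanism executions make
polynomially many queries in expectation. No such algorithm outputs, with
probability $0.99$ on every instance, a BIC and ex-post IR mechanism with
nonnegative payments and revenue at least $0.9\cdot\opt$. This holds for one
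unit-demand bidder with independent factors.
\end{theorem}
\begin{proof}
Let $P=\{x\ge0:\sum_jx_j\le1\}$. The factors are $\ell$ uniform bits, and
$m=C\ell$ for a large constant $C$ divisible by $10$. For each
$t\in\{0,1\}^\ell$, independently choose a uniform $\lambda_t\in\{1/2,1\}$ and
a uniform set $S_t\subseteq[m]$ of size $m/10$. Set
$z(t)=\mathbf 1+\lambda_t\mathbf 1_{S_t}$, and set $z(t,B)=\mathbf 1$ for every
nonempty proper subset $B$. This is monotone and subadditive.

With probability $1-o(1)$, the average of the $\lambda_t$ is at least $0.74$,
and $|S_t\cap S_{t'}|\le m/40$ for all $t\ne t'$. Both statements follow from
Hoeffding's inequality, the second with a union bound. In that event, offer the
uniform lottery on each $S_t$ at price $1+\lambda_t$. Every type other than $t$
values it at no more than $5/4$, so $\opt\ge1.74$.

Suppose the algorithm exists. Truncate its payments to $[0,2]$, which does not
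change its successful outputs. Its expected revenue on the random instance is
at least $0.99\cdot0.9\cdot1.74-o(1)>1.55-o(1)$.

Now choose distinct types $t,t'$ uniformly, and modify the instance by setting
$S_{t'}=S_t$, $\lambda_t=1/2$ and $\lambda_{t'}=1$. Redrawing the data of $t'$
gives the original random instance conditioned on $\lambda_t=1/2$. Given that
instance and $t$, the type $t'$ is uniform among the other types. The
construction phase and one execution on report $t$ therefore query $t'$ with
probability $\poly(\ell)/2^\ell$. Unless they do, they behave identically on
the two instances. The same argument applies with the roles reversed. On the
modified instance we thus have $\E[p(t)+p(t')]\ge3.1-o(1)$.

Whenever the output is BIC and IR, we have $p(t)\le z(t)\cdot x(t)$ and
$p(t')\le2-z(t')\cdot x(t)+p(t)$. Since $2z(t)-z(t')=\mathbf 1$,
\[
p(t)+p(t')\le2+(2z(t)-z(t'))\cdot x(t)\le3 .
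\]
Otherwise the sum is at most $4$. Its expectation is at most $3.01$, a
contradiction.
\end{proof}

\end{document}
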